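\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\bR{\mathbb{R}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[H\"ormander's theorem by mollification]
{An elementary proof of H\"ormander's theorem for parabolic
equations with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov proved that solutions of a degenerate parabolic equation are
smooth in the space variables wherever the right-hand side is smooth
in these variables and the diffusion vector fields satisfy
H\"ormander's condition, even if the coefficients are merely
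measurable in time. We give a short proof of this theorem in its full
local form, using Friedrichs mollifiers, integration by parts, and
Plancherel's identity. The proof needs neither the calculus of
pseudo-differential operators nor approximation by nondegenerate
equations.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the operator
$$
L=\partial_{t}-\sum_{k=1}^{d_{1}}L_{k}^{2}+L_{0},
$$
where the $L_{k}$ are vector fields in the space variables whose
coefficients are smooth in $x$ and measurable in $t$. Krylov
\cite{Kr14} showed that, if the brackets of $L_{1},\dots,L_{d_{1}}$
span all spatial directions in a domain, then smoothness of $Lu$ in
$x$ implies smoothness of $u$ in $x$ there. He used this version of
H\"ormander's theorem \cite{Ho67} to prove a similar result for
stochastic partial differential equations \cite{Kr13}. Our purpose is
to give a simpler proof of it.

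The proof in \cite{Kr14} follows Kohn \cite{Ko} and Oleinik and
Radkevich \cite{OR}. It first obtains a global a priori estimate of
every real order by the pseudo-differential calculus. This estimate is
then localized with the help of an infinite sequence of cut-off
functions. Finally, to reach generalized solutions, the equation is
approximated by nondegenerate ones, which requires their solvability,
their interior regularity, and an estimate uniform in the
approximation.

Two later approaches are close to our subject. Qiu \cite{Qi14,Qi15}
gave a short argument, valid also for stochastic equations, for
problems in the whole space under a global bracket condition. It still
relies on the pseudo-differential calculus and on nondegenerate
approximations, and the local theorem is not derived there. Bramanti
\cite{Br} avoids pseudo-differential operators, but treats only
operators $\partial_{t}-a_{ij}(t)X_{i}X_{j}$ with $X_{i}$ generating a
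Carnot group.

We cut off and mollify the solution itself, and count powers of the
mollification parameter. Since the mollified function is smooth in $x$
and compactly supported, all integrations by parts are legitimate and
the argument is local from the start. Since one scale is considered at
a time, the bracket estimate involves only $\cL_{2}$-norms and
differential operators. Apart from Plancherel's identity, the only
results we quote are the Sobolev embedding theorem and the boundedness
of smooth multipliers in Sobolev spaces.

The ingredients are classical, and our contribution is the way they
are combined. Lemma \ref{lem:moll} is a form of Friedrichs' lemma
\cite{Fr}. Measuring Sobolev regularity by mollifications at all
scales goes back at least to H\"ormander \cite[\S2.4]{Ho63}. The
double commutator identity \eqref{eq:double} is used in
\cite[Lemma 5.2]{Kr14}, and double commutators also enter the energy
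estimates of \cite{Qi14,Qi15}. Lemma \ref{lem:bracket} is a
single-scale form of the bracket computation of \cite{Ko,OR}; compare
\cite[Lemma 4.2]{Kr14}.

The theorem is stated in Section \ref{sec:result}. Section
\ref{sec:moll} contains a lemma on mollifiers, and Section
\ref{sec:prelim} two estimates for the mollified solution. These give
a gain of regularity in Section \ref{sec:gain}, which is iterated in
Section \ref{sec:proof}.

We write $D_{i}=\partial/\partial x^{i}$, $D=(D_{1},\dots,D_{d})$,
$B_{R}=\{x\in\bR^{d}:|x|<R\}$, and $[X,Y]=XY-YX$. Repeated coordinate
indices are summed, and $\sum_{k}$ always runs over
$k=1,\dots,d_{1}$. The letter $N$ denotes constants that may change
from line to line. They never depend on the solution, the right-hand
side, or the mollification parameter $h$.

\section{Setting, main ideas, and the main result}
\label{sec:result}

We keep the setting of \cite{Kr14}. Let $Q=(0,1)\times\bR^{d}$. The
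class $BC^{\infty}_{b}$ consists of the real measurable functions on
$Q$ that are smooth in $x$ and are bounded on $Q$ together with each
of their $x$-derivatives. We are given $c\in BC^{\infty}_{b}$ and
$$
L_{k}=\sigma^{ik}D_{i},\qquad\sigma^{ik}\in BC^{\infty}_{b},
\qquad k=0,1,\dots,d_{1}.
$$
Put $\bL_{0}=\{L_{1},\dots,L_{d_{1}}\}$ and
$$
\bL_{\nu+1}=\bL_{\nu}\cup\{[L_{k},Y]:1\leq k\leq d_{1},\
Y\in\bL_{\nu}\}.
$$
A domain $G\subset Q$ is fixed, and the following condition is in
force throughout.

\begin{assumption}\label{ass}
There is an integer $n\geq0$ such that, for every
$\eta\in C^{\infty}_{0}(G)$, each of the operators $\eta D_{i}$ is a
linear combination of elements of $\bL_{n}$ with coefficients in
$BC^{\infty}_{b}$.
\end{assumption}

For $s\in\bR$ let $H^{s}=(1-\Delta)^{-s/2}\cL_{2}(\bR^{d})$, and let
$\bH^{s}=\cL_{2}((0,1),H^{s})$ with norm $\|\cdot\|_{s}$. The scalar
product in $\bH^{0}=\cL_{2}(Q)$ is $(\cdot,\cdot)_{0}$. The space
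$\bH^{1,s}$ consists of those $u\in\bH^{s}$ for which
$\partial_{t}u\in\bH^{s-2}$ and, for every $t\in(0,1)$, we have
$u(t,\cdot)\in H^{s-1}$ and
\begin{equation}\label{eq:repr}
u(t,\cdot)=\int_{0}^{t}\partial_{t}u(\tau,\cdot)\,d\tau
\end{equation}
as distributions on $\bR^{d}$. A distribution $u$ on $G$ belongs to
$\bH^{s}_{\loc}$ if $\zeta u\in\bH^{s}$ for all
$\zeta\in C^{\infty}_{0}(G)$. We write $\zeta\prec\eta$ if
$\zeta,\eta\in C^{\infty}_{0}(G)$ and $\eta=1$ in a neighborhood of
$\supp\zeta$.

We use two standard facts (see, for instance, \cite{Tr}). First,
multiplication by a function of class $BC^{\infty}_{b}$ is bounded in
every $\bH^{s}$. Hence a differential operator in $x$ of order $p$
with such coefficients is bounded from $\bH^{s}$ to $\bH^{s-p}$.
Second, $H^{s}$ is continuously embedded in $C^{p}_{b}(\bR^{d})$ for
integers $p\geq0$ with $s>p+d/2$.

The following is Theorem 2.7 of \cite{Kr14}, together with the
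estimate stated in Remark 2.8 there.

\begin{theorem}\label{thm:main}
Let $m\in\bR$ and let $u$ be a distribution on $G$ such that
$\zeta u\in\bH^{1,m}$ for all $\zeta\in C^{\infty}_{0}(G)$. Suppose
that $f:=(L+c)u$ belongs to $\bH^{l}_{\loc}$ for all $l$. Then the
following assertions hold.

{\rm(i)} We have $\zeta u\in\bigcap_{l}\bH^{1,l}$ for all
$\zeta\in C^{\infty}_{0}(G)$.

{\rm(ii)} Let $\Gamma=(t_{1},t_{2})\times B_{R}$ and
$\bar\Gamma\subset G$. Then $u(t,\cdot)\in C^{\infty}_{b}(B_{R})$ for
every $t\in(t_{1},t_{2})$. Moreover, if $\eta\in C^{\infty}_{0}(G)$
equals one near $\bar\Gamma$, $\alpha$ is a multi-index, and
$2(l-|\alpha|-2)>d$, then
\begin{multline}\label{eq:holder}
\sup_{\Gamma}|D^{\alpha}u|+
\sup_{\substack{(t,x),(t',x)\in\Gamma\\ t\neq t'}}
\frac{|D^{\alpha}u(t,x)-D^{\alpha}u(t',x)|}{|t-t'|^{1/2}}\\
\leq N(\|\eta f\|_{l}+\|\eta u\|_{m}).
\end{multline}
\end{theorem}

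Here is the plan of the proof. Suppose that $u,f\in\bH^{s}_{\loc}$.
Choose $j$ so that $r=s-2j\leq0$, and let $v$ be a mollification at
scale $h$ of $(1-\Delta)^{j}(\zeta u)$. In $\cL_{2}$ the function $v$
is $O(h^{r})$, and differentiating it costs a factor $h^{-1}$. The
equation shows that applying $L_{1},\dots,L_{d_{1}}$ to $v$ costs
nothing. An integration by parts then shows that an element of
$\bL_{\nu}$ costs only $h^{-1+2^{-\nu}}$. By Assumption \ref{ass},
every derivative costs only $h^{-1+2^{-n}}$, and this means that $u$
is smoother than was assumed.

\section{Mollifiers}\label{sec:moll}

Let $\cT$ be the set of all families of operators $T=T_{h}$,
$0<h\leq1$, of the form
\begin{equation}\label{eq:T}
Tw(t,x)=\int_{\bR^{d}}K_{h}(t,x,z)\,w(t,x-hz)\,dz .
\end{equation}
The kernel $K=K_{h}$ is required to be measurable, to vanish for
$|z|\geq1$, and to be smooth in $(x,z)$, with $K$ and each of its
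derivatives in $(x,z)$ bounded uniformly in $(h,t,x,z)$. If
$w\in\bH^{s}$, then, for almost every $t$, the integral is understood
as the action of a distribution in $z$ on the test function
$K_{h}(t,x,\cdot)$. We may thus differentiate in $x$ under the
integral sign and integrate by parts in $z$.

By a \emph{first-order operator} we mean an operator
$X=a^{i}D_{i}+a^{0}$ with $a^{0},\dots,a^{d}\in BC^{\infty}_{b}$. If
$X^{*}$ is its formal adjoint, then $X+X^{*}$ is multiplication by a
bounded function.

\begin{lemma}\label{lem:moll}
Let $T\in\cT$.

{\rm(i)} If $r\leq0$, then $\|Tw\|_{0}\leq Nh^{r}\|w\|_{r}$ for all
$w\in\bH^{r}$.

{\rm(ii)} If $X$ is a first-order operator, then $[X,T]\in\cT$.
\end{lemma}

\begin{proof}
(i) For $r=0$ this is Minkowski's inequality. In general, take an
integer $p\geq-r/2$ and put $g=(1-h^{2}\Delta)^{-p}w$. Since
$$
(1+h^{2}|\xi|^{2})^{-p}\leq(1+h^{2}|\xi|^{2})^{r/2}
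\leq h^{r}(1+|\xi|^{2})^{r/2},
$$
we have $\|g\|_{0}\leq h^{r}\|w\|_{r}$. Also
$w(t,x-hz)=(1-\Delta_{z})^{p}[g(t,x-hz)]$. Hence $Tw=T'g$, where
$T'\in\cT$ has kernel $(1-\Delta_{z})^{p}K$, and the case $r=0$
applies.

(ii) We omit $t$ from the notation. For $i=0,\dots,d$ the functions
$$
q^{i}(x,z):=\frac{a^{i}(x)-a^{i}(x-hz)}{h}
=\int_{0}^{1}z\cdot Da^{i}(x-\theta hz)\,d\theta
$$
and each of their derivatives in $(x,z)$ are bounded for $|z|\leq1$,
uniformly in $h$ and $t$. From \eqref{eq:T},
\begin{align*}
[X,T]w(x)={}&\int\big(a^{i}(x)D_{x^{i}}K+hq^{0}K\big)\,w(x-hz)\,dz\\
&+\int q^{i}K\,h\,(D_{i}w)(x-hz)\,dz .
\end{align*}
Since $h(D_{i}w)(x-hz)=-D_{z^{i}}[w(x-hz)]$, an integration by parts
shows that $[X,T]$ has the form \eqref{eq:T} with the admissible
kernel $a^{i}D_{x^{i}}K+hq^{0}K+D_{z^{i}}(q^{i}K)$.
\end{proof}

For $\phi\in C^{\infty}_{0}(B_{1})$ we denote by $J^{\phi}\in\cT$ the
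usual mollifier, whose kernel is $\phi(z)$. No condition is imposed on
$\int\phi$. The operator $J^{\phi}$ commutes with $\partial_{t}$ and
$D_{i}$, and
\begin{equation}\label{eq:DJ}
D_{i}J^{\phi}=h^{-1}J^{D_{i}\phi}.
\end{equation}

\section{Estimates for the mollified solution}\label{sec:prelim}

In this section and the next one we fix $s\in\bR$, functions
$u,f\in\bH^{s}_{\loc}$ with $(L+c)u=f$ in $G$, and cut-off functions
$\zeta\prec\eta$. Put
$$
M=\|\eta u\|_{s}+\|\eta f\|_{s}.
$$
The equation gives
$\partial_{t}(\zeta u)=u\partial_{t}\zeta+
\zeta(f+\sum_{k}L_{k}^{2}u-L_{0}u-cu)$, so that
\begin{equation}\label{eq:dt}
\|\partial_{t}(\zeta u)\|_{s-2}\leq NM.
\end{equation}

Take an integer $j\geq0$ such that $r:=s-2j\leq0$, and define
$$
w=(1-\Delta)^{j}(\zeta u)\in\bH^{r},\qquad
v^{\phi}=J^{\phi}w,\qquad\phi\in C^{\infty}_{0}(B_{1}).
$$
By Lemma \ref{lem:moll}(i) and \eqref{eq:dt}, for each fixed $h$ all
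$x$-derivatives of $v^{\phi}$ and of $\partial_{t}v^{\phi}$ are in
$\cL_{2}(Q)$. Also, $v^{\phi}$ vanishes for $t$ near $0$ and $1$.
This justifies the integrations by parts below. The constants $N$ are
allowed to depend on $\phi$.

\begin{lemma}\label{lem:energy}
For every $\phi\in C^{\infty}_{0}(B_{1})$ and all $h\in(0,1]$,
$$
\|v^{\phi}\|_{0}+\sum_{k}\|L_{k}v^{\phi}\|_{0}\leq NMh^{r}.
$$
\end{lemma}

\begin{proof}
Let $\cA$ be the set of finite sums of products $TP$, where $T\in\cT$
and $P$ is a differential operator in $x$ of order at most $2j$ whose
coefficients belong to $BC^{\infty}_{b}$, do not depend on $h$, and
vanish outside $\supp\zeta$. For such $P$ we have $Pu=P(\eta u)$ and
$Pf=P(\eta f)$. Hence Lemma \ref{lem:moll}(i) yields
\begin{equation}\label{eq:A}
\|Au\|_{0}+\|Af\|_{0}\leq NMh^{r}\quad\text{for each }A\in\cA.
\end{equation}
If $X$ is a first-order operator, then $[X,P]$ is of the same type as
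$P$, and $[X,TP]=[X,T]P+T[X,P]$. By Lemma \ref{lem:moll}(ii), the set
$\cA$ is therefore closed under commutation with first-order
operators.

Now let $A=J^{\phi}(1-\Delta)^{j}\zeta\in\cA$ and $v=v^{\phi}=Au$.
For this particular $A$ we also have
$[\partial_{t},A]=J^{\phi}(1-\Delta)^{j}(\partial_{t}\zeta)\in\cA$.
The identity
\begin{equation}\label{eq:double}
[L_{k}^{2},A]=2L_{k}[L_{k},A]-[L_{k},[L_{k},A]]
\end{equation}
shows that $(L+c)v=g_{0}+\sum_{k}L_{k}g_{k}$, where
$g_{k}=-2[L_{k},A]u$ for $k\geq1$ and
$$
g_{0}=Af+[\partial_{t},A]u+[L_{0}+c,A]u+\sum_{k}[L_{k},[L_{k},A]]u .
$$
By \eqref{eq:A}, the $\cL_{2}$-norms of $v,g_{0},\dots,g_{d_{1}}$ are
at most $NMh^{r}$.

Write $L+c=\partial_{t}+\sum_{k}L_{k}^{*}L_{k}+X$, where
$X=L_{0}+c+\sum_{k}(D_{i}\sigma^{ik})L_{k}$ is a first-order operator.
We have $(\partial_{t}v,v)_{0}=0$ and
$2|(Xv,v)_{0}|=|((X+X^{*})v,v)_{0}|\leq N\|v\|_{0}^{2}$.
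Taking the scalar product of the equation for $v$ with $v$, we get
\begin{align*}
\sum_{k}\|L_{k}v\|_{0}^{2}
&\leq(g_{0},v)_{0}+\sum_{k}(g_{k},L_{k}^{*}v)_{0}+N\|v\|_{0}^{2}\\
&\leq NMh^{r}\sum_{k}\|L_{k}v\|_{0}+NM^{2}h^{2r}.
\end{align*}
Young's inequality finishes the proof.
\end{proof}

This is the only place where an operator is commuted with
$\partial_{t}$. The operator in question is built from $\phi$ and
$\zeta$ alone, which is why no regularity of the coefficients in $t$
is needed.

\begin{lemma}\label{lem:bracket}
For every $\nu\geq0$, $Y\in\bL_{\nu}$, and
$\phi\in C^{\infty}_{0}(B_{1})$, and all $h\in(0,1]$,
\begin{equation}\label{eq:bracket}
\|Yv^{\phi}\|_{0}\leq NMh^{r-1+2^{-\nu}}.
\end{equation}
\end{lemma}

\begin{proof}
The case $\nu=0$ is Lemma \ref{lem:energy}. Suppose that
\eqref{eq:bracket} holds for some $\nu$ and \emph{all} $\phi$, and put
$\varepsilon=2^{-\nu}$. Since $h\leq1$, it suffices to estimate $Zv$,
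where $v=v^{\phi}$ and $Z=[X,Y]=b^{i}D_{i}$ with $X\in\bL_{0}$,
$Y\in\bL_{\nu}$. Integration by parts gives
\begin{equation}\label{eq:kohn}
\|Zv\|_{0}^{2}=(Yv,X^{*}Zv)_{0}-(Xv,Y^{*}Zv)_{0}.
\end{equation}
By the product rule and \eqref{eq:DJ},
$$
Y^{*}Zv=-b^{i}YD_{i}v+(Y^{*}b^{i})D_{i}v
=h^{-1}\big(-b^{i}Yv^{D_{i}\phi}+(Y^{*}b^{i})v^{D_{i}\phi}\big),
$$
and the same holds with $X$ in place of $Y$. The functions $b^{i}$,
$X^{*}b^{i}$, $Y^{*}b^{i}$ are bounded. Thus Lemma \ref{lem:energy}
and the induction hypothesis, applied to $\phi$ and to the
$D_{i}\phi$, give
\begin{align*}
\|Xv\|_{0}&\leq NMh^{r},&\|X^{*}Zv\|_{0}&\leq NMh^{r-1},\\
\|Yv\|_{0}&\leq NMh^{r-1+\varepsilon},&
\|Y^{*}Zv\|_{0}&\leq NMh^{r-2+\varepsilon}.
\end{align*}
Both terms on the right in \eqref{eq:kohn} are therefore bounded by
$NM^{2}h^{2r-2+\varepsilon}$, and
$\|Zv\|_{0}\leq NMh^{r-1+\varepsilon/2}$.
\end{proof}

\section{The gain of regularity}\label{sec:gain}

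\begin{theorem}\label{thm:gain}
Let $s\in\bR$, $u,f\in\bH^{s}_{\loc}$, and $(L+c)u=f$ in $G$. If
$0<\delta<2^{-n}$, then $u\in\bH^{s+\delta}_{\loc}$, and for
$\zeta\prec\eta$
$$
\|\zeta u\|_{s+\delta}\leq N(\|\eta u\|_{s}+\|\eta f\|_{s}).
$$
\end{theorem}

\begin{proof}
We use the notation of Section \ref{sec:prelim} and put
$\varepsilon=2^{-n}$. Fix a nonnegative
$\phi\in C^{\infty}_{0}(B_{1})$ with unit integral, and let
$v=v^{\phi}$. The support of $v$ lies within distance $h$ of
$\supp\zeta$. Hence there is an $h_{0}\in(0,1]$, depending only on
$\zeta$ and $\eta$, such that $D_{i}v=\eta D_{i}v$ for $h\leq h_{0}$.
By Assumption \ref{ass} and Lemma \ref{lem:bracket},
\begin{equation}\label{eq:grad}
\|Dv\|_{0}\leq N\sum_{Y\in\bL_{n}}\|Yv\|_{0}
\leq NMh^{r-1+\varepsilon},\qquad h\leq h_{0}.
\end{equation}

Let the hat denote the unitary Fourier transform in $x$. Then
$\hat v(t,\xi)=\Phi(h\xi)\hat w(t,\xi)$, where
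$\Phi(\xi)=\int e^{-i\xi\cdot z}\phi(z)\,dz$. For $|\xi|\leq1$ we have
$\operatorname{Re}\Phi(\xi)\geq\cos1>1/2$. Consequently, on the shell
$S_{h}=\{\xi:1/2<h|\xi|\leq1\}$,
$$
|\hat w|\leq4h|\xi|\,|\hat v|,\qquad
\tfrac14h^{-2}\leq1+|\xi|^{2}\leq2h^{-2}.
$$
Plancherel's identity and \eqref{eq:grad} now give, for $h\leq h_{0}$,
$$
\int_{0}^{1}\!\!\int_{S_{h}}(1+|\xi|^{2})^{r+\delta}|\hat w|^{2}
\,d\xi\,dt
\leq Nh^{2-2r-2\delta}\|Dv\|_{0}^{2}
\leq NM^{2}h^{2(\varepsilon-\delta)}.
$$
We sum these inequalities over $h=h_{0},h_{0}/2,h_{0}/4,\dots$. The
series converges because $\delta<\varepsilon$, and the shells cover
the set $|\xi|>1/(2h_{0})$. The integral over the remaining ball is at
most $N\|w\|_{r}^{2}\leq NM^{2}$. Thus
$\|\zeta u\|_{s+\delta}=\|w\|_{r+\delta}\leq NM$. Since every
$\zeta\in C^{\infty}_{0}(G)$ admits an $\eta$ with $\zeta\prec\eta$,
we also have $u\in\bH^{s+\delta}_{\loc}$.
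\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\zeta\prec\eta$ and $l\in\bR$. We claim that
$u\in\bH^{l}_{\loc}$ and
\begin{equation}\label{eq:final}
\|\zeta u\|_{l}+\|\partial_{t}(\zeta u)\|_{l-2}
\leq N(\|\eta f\|_{l}+\|\eta u\|_{m}).
\end{equation}
For $l\leq m$ this follows from the hypothesis and \eqref{eq:dt}. For
$l>m$, take an integer $p\geq1$ with $\delta:=(l-m)/p<2^{-n}$ and
cut-off functions
$$
\zeta\prec\zeta_{p}\prec\zeta_{p-1}\prec\dots\prec\zeta_{0}=\eta.
$$
Apply Theorem \ref{thm:gain} successively with $s=m+i\delta$ and the
pair $\zeta_{i+1}\prec\zeta_{i}$, for $i=0,\dots,p-1$. This shows that
$u\in\bH^{l}_{\loc}$ and that $\|\zeta_{p}u\|_{l}$ is bounded by the
right-hand side of \eqref{eq:final}. Then \eqref{eq:dt}, with $s=l$
and the pair $\zeta\prec\zeta_{p}$, proves the claim.

In particular, $\zeta u$ and $\partial_{t}(\zeta u)$ belong to
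$\bH^{l}$ for all $l$. By hypothesis, \eqref{eq:repr} holds for
$\zeta u$ at every $t\in(0,1)$, and the integral there is now a
Bochner integral in every $H^{l}$. Hence
$(\zeta u)(t,\cdot)\in H^{l}$ for all $t$ and $l$, which proves (i).

The same representation and the Cauchy--Schwarz inequality give, for
all $t,t'\in(0,1)$,
\begin{align*}
\|(\zeta u)(t,\cdot)\|_{H^{l-2}}
&\leq\|\partial_{t}(\zeta u)\|_{l-2},\\
\|(\zeta u)(t,\cdot)-(\zeta u)(t',\cdot)\|_{H^{l-2}}
&\leq|t-t'|^{1/2}\|\partial_{t}(\zeta u)\|_{l-2}.
\end{align*}
Given $\Gamma$ and $\eta$ as in (ii), choose $\zeta\prec\eta$ with
$\zeta=1$ near $\bar\Gamma$. If $2(l-|\alpha|-2)>d$, then $H^{l-2}$ is
embedded in $C^{|\alpha|}_{b}(\bR^{d})$, so the last two inequalities
and \eqref{eq:final} yield \eqref{eq:holder}. Since $\alpha$ is
arbitrary, $u(t,\cdot)\in C^{\infty}_{b}(B_{R})$ for every
$t\in(t_{1},t_{2})$. This proves (ii).\qed

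\end{document}
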